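# A short proof of the Goda–Teragaito conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scharlemann proved that a knot of genus one and tunnel number one is a 2-bridge knot or a satellite knot. We give a short proof whose only substantial input is the wave theorem for genus two Heegaard diagrams of $S^3$. We boundary-compress a Seifert surface twice, first to an annulus and then to a disk, and study the resulting curves on one four-holed sphere.

## 1. Introduction

An *unknotting tunnel* for a knot $K\subset S^3$ is an arc $\gamma$ with ends on $K$ such that the exterior of $K\cup\gamma$ is a handlebody. Morimoto–Sakuma [MS] and Eudave-Muñoz [EM] classified the satellite knots with such a tunnel. Goda and Teragaito [GT] determined which of them have genus one. They conjectured that every other knot of genus one and tunnel number one is 2-bridge.

Matsuda [Ma] proved the conjecture for $(1,1)$-knots, and Scharlemann and Thompson [ST1] proved it when their invariant $\rho(K,\gamma)$ differs from $1$. Scharlemann [Sc] proved it in general. To our knowledge his has remained the only proof. It builds on [Ma] and [ST1], on thin position for graphs [GST, ST2], and on the classification of non-simple tunnel number one links [EU]. It ends with a long analysis of intersection graphs.

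We prove the following without using any of those results.

**Theorem.** *Let $K\subset S^3$ be a knot of genus one with an unknotting tunnel $\gamma$.*

*(a) The tunnel $\gamma$ can be slid and isotoped to an unknotted loop.*

*(b) The knot $K$ bounds a plumbing of two annuli. One is a neighbourhood of an essential curve $\beta$ in an unknotted torus. The other is unknotted and has $m\ne0$ full twists.*

*(c) If $\beta$ is unknotted, $K$ is a 2-bridge knot. Otherwise $K$ is a satellite of the torus knot $\beta$, and so is one of the knots classified in [MS, EM].*

This contains Theorem 8.1 and Corollary 8.2 of [Sc] (arXiv numbering), as well as Matsuda's case of the conjecture.

**What is new** is the proof, principally Section 4. We cut the Heegaard surface along the boundary of the annulus. We then apply the wave theorem to the disk obtained by compressing that annulus, rather than to the meridian of the tunnel. No thin position is needed.

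Several preliminary ideas are borrowed. The use of a reducing sphere, the count in Lemma 1 and the pillowcase coordinates come from [ST1], and the annulus appears in [Sc]. That a minimal genus Seifert surface can be chosen to miss the tunnel is [ST1, Proposition 4.2]; see also [Ta]. Lemma 2 is a special case of Berge's theorem on distinguished waves [Be]. We prove what we need of these results.

### Notation and the two quoted results

Let $N$ be a tubular neighbourhood of $K$, and let $W$ be $N$ together with a 1-handle along $\gamma$. Let $V$ be the complementary handlebody, and put $\Sigma=\partial V=\partial W$.

Curves are simple and closed. A *meridian* of a handlebody is an essential curve on its boundary that bounds a disk in it. A *cut system* of $V$ or $W$ is a pair of disjoint meridians that are independent in $H_1(\Sigma)$. It cuts $\Sigma$ into a four-holed sphere, and every curve disjoint from it bounds a disk in that handlebody.

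Beyond elementary 3-manifold topology we use two classical facts about genus two Heegaard splittings of $S^3$.

**Reducibility** (Waldhausen [Wa]). *Some curve $S\subset\Sigma$ is a meridian of both $V$ and $W$.*

**Wave theorem** (Homma–Ochiai–Takahashi [HOT]; see [MZ, §2] for this formulation). *Suppose a cut system of $V$ and a cut system of $W$ form no bigons and meet in more than two points. Then there is a **wave**: an essential arc in the four-holed sphere obtained by cutting along one of the systems, which has both ends on the same boundary circle and misses the other system.*

## 2. Returning arcs

Let $c\subset\Sigma$ be a nonseparating curve. Cutting along $c$ gives a twice-holed torus $\Sigma_c$ with boundary circles $c^+$ and $c^-$. Capping these gives a torus $T_c$.

A *$c$-return* is an essential arc in $\Sigma_c$ with both ends on the same boundary circle. It closes up through the cap to a curve in $T_c$. If $c$ is a meridian of a handlebody $H$, then $T_c$ bounds the solid torus $H_c$ obtained by cutting $H$ along a disk bounded by $c$. A return is then *meridional* if it closes up to a meridian of $H_c$.

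**Lemma 1.** *Let $C$ be a union of disjoint curves that forms no bigon with $c$ and contains a $c$-return. Then all $c$-returns contained in $C$ or disjoint from $C$ close up to essential curves of the same slope in $T_c$. If $c$ and $C$ are meridians of the same handlebody, these returns are meridional.*

*Proof.* The arcs of $C$ have equally many ends on $c^+$ and $c^-$, so $C$ contains returns at both circles. Let $f$ be a return contained in or disjoint from $C$, and let $e\subset C$ be a return at the other circle. If $f$ closed up to an inessential curve, it would cut off an annulus of $\Sigma_c$ containing $e$, and $e$ would be inessential. So all these returns close up to essential curves. The closures of $e$ and $f$ are disjoint, so all the slopes agree.

For the last statement, the disk bounded by $c$ cuts an outermost subdisk from the disk bounded by $C$. This subdisk exhibits a meridional return. ∎

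Let $(X,Y)$ be a cut system of $W$, and let $d$ be a nonseparating meridian of $V$. The *Whitehead graph* $\Gamma$ has the four circles $X^\pm,Y^\pm$ as vertices. Its edges are the arcs into which $X\cup Y$ cuts $d$.

**Lemma 2.** *If $\Gamma$ has no loops and contains a cycle through all four vertices, then every $d$-return in $X\cup Y$ is meridional.*

*Proof.* Since $\Gamma$ has no loops, $d$ forms no bigon with $X\cup Y$. Extend $d$ to a cut system $(d,d')$ of $V$ with $|d'\cap(X\cup Y)|$ minimal. Then $d'$ forms no bigon with $X\cup Y$ either, because $d$ cannot enter an innermost such bigon. The wave theorem gives a wave $\eta$.

The wave is not based at $X$ or $Y$. Such a wave would separate the other three vertices of $\Gamma$, and these are joined by a path.

Nor is it based at $d'$. Surgery along $\eta$ would split $d'$ into two meridians disjoint from $d$, and one of them would form a cut system with $d$. The other must meet $X\cup Y$, since $\Gamma$ is connected and hence $X\cup Y\cup d$ cuts $\Sigma$ into disks. The first would then contradict the minimality of $d'$.

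So $\eta$ is a $d$-return disjoint from $X\cup Y$. By Lemma 1, any $d$-return in $X\cup Y$ has the same slope as $\eta$. This slope is meridional because $\eta$ misses $d'$. ∎

## 3. Positioning the Seifert surface

Let $R\subset\Sigma$ be the belt curve of the 1-handle along $\gamma$. We identify $W_R$ with $N$.

**Proposition 3.** *There is an incompressible once-holed torus $F\subset V$ whose boundary $\ell$ misses $R$ and is a longitude of $N$. It has a boundary compression whose arc $\omega\subset\Sigma$ is nonseparating in $\Sigma_\ell$ and crosses $R$ always in the same direction.*

*Proof.* Call a connected, orientable, properly embedded surface in $V$ *admissible* if it has genus at most one, its boundary misses $R$, and exactly one boundary curve is essential in $T_R$. A genus one Seifert surface transverse to $\gamma$ gives an example. Conversely, the inessential boundary curves of an admissible surface can be capped with disks near $\partial N$. Thus the essential curve is a longitude of $N$, and the genus is exactly one.

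Choose an admissible $F$ with $\chi(F)$ maximal, and call its longitude $\ell$. If we compress $F$ along an essential curve, or boundary-compress it along an essential arc, each resulting component has genus at most one and larger Euler characteristic. Hence

> (1) no resulting component is admissible.

In particular $F$ is incompressible, so its boundary curves are essential in $\Sigma$. Each one other than $\ell$ is therefore parallel to $R$, or separates $R$ from $\ell$. Also $F$ meets every essential disk of $V$, since $\pi_1F$ cannot inject into the fundamental group of a solid torus.

Put the reducing curve $S$ in minimal position with $R\cup\partial F$. Since $S$ is a meridian of $W$ and $\ell$ is a longitude of $N$, Lemma 1 gives:

> (2) if $c$ is $R$, or a component of $\partial F$ parallel to $R$, then every $c$-return in $S$ meets $\ell$.

The curve $S$ also bounds a disk in $V$, which we may take to meet $F$ only in arcs. An outermost subdisk meets $\Sigma$ in an arc $\omega\subset S$. Its arc on $F$ is essential, since otherwise we would obtain a bigon or an essential disk missing $F$. Let $F'$ be the result of this boundary compression.

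We claim that $\partial F=\ell$. Suppose not.

*Case 1: $\omega$ lies in a once-holed torus $U\supset R$ with $U\cap\partial F=\partial U$.* The compression replaces $\partial U$ by two parallel, oppositely oriented curves in $U$. Attach the annulus between them to $F'$ and push it into $V$. The result is connected, has Euler characteristic $\chi(F)+1$, and has one boundary curve fewer than $F$. It is therefore admissible, contrary to the choice of $F$.

*Case 2: otherwise.* We can isotope $R$ off $\partial F\cup\omega$. Indeed, if $\partial F$ has a component parallel to $R$, place $R$ beside it, on a side that $\omega$ does not abut. If it has none, the region of $\Sigma\setminus\partial F$ containing $R$ is a once-holed torus, and $\omega$ misses it.

The components of $\partial F'$ that are essential in $T_R$ are parallel, and their homology classes sum to $[\ell]$. So there are one or three of them, and by (1) there are three. Thus $\omega$ splits a component $c\neq\ell$ of $\partial F$ into oppositely oriented longitudes $c'$ and $c''$. By (2), $c$ is not parallel to $R$. Hence $c$ bounds a once-holed torus containing $\ell$ and $\omega$, in which $c'$ and $c''$ are parallel to $\ell$, one on each side.

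If $F'$ is disconnected, its component not containing $\ell$ is admissible, contrary to (1). If $F'$ is connected, attach the annulus between $\ell$ and whichever of $c',c''$ is oriented oppositely to $\ell$. As in Case 1, this gives an admissible surface with Euler characteristic $\chi(F)+1$. The claim follows.

Now $\omega$ is an $\ell$-return in $S$, so it is nonseparating in $\Sigma_\ell$ by Lemma 1. If two consecutive crossings of $\omega$ with $R$ had opposite signs, the subarc between them would contradict (2). ∎

## 4. The four-holed sphere

### Two compressions

Boundary-compressing $F$ along $\omega$ gives an incompressible annulus $A\subset V$ with boundary $\alpha\cup\beta$. Since $\omega$ is nonseparating in $\Sigma_\ell$, the curves $\ell,\alpha,\beta$ cut $\Sigma$ into two pairs of pants $P_1$ and $P_2$, each bounded by all three curves. Here $P_1$ is a thin neighbourhood of $\ell\cup\omega$ on one side of $\ell$.

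The surface $A\cup P_1$ is isotopic to $F$, hence two-sided. So $P_1$ abuts the same side of $A$ along both $\alpha$ and $\beta$, and $P_2$ abuts the other side. Each $A\cup P_i$ is therefore a genus one Seifert surface for $\ell$, which is isotopic to $K$.

Put $r=|R\cap\omega|$. If $r=0$, then $R$ is parallel to $\alpha$ or $\beta$, and its disk in $W$ compresses $A\cup P_1$. This is impossible, so $r\geq1$. By Proposition 3 we can orient $R$ so that it meets $P_1$ in $r$ arcs from $\beta$ to $\alpha$. It must then meet $P_2$ in $r$ arcs from $\alpha$ to $\beta$. In each pair of pants these arcs are parallel.

Let $Q=P_1\cup_\ell P_2$ be the four-holed sphere obtained by cutting $\Sigma$ along $\alpha\cup\beta$. Write $\alpha_i,\beta_i$ for its boundary circles in $P_i$.

Like every incompressible annulus in a handlebody, $A$ has a boundary-compressing disk $E$. The arc $\delta=E\cap\Sigma$ joins $\alpha$ to $\beta$ on one side of $A$. After exchanging the indices and reversing $R$ if necessary, we may assume that it joins $\alpha_1$ to $\beta_1$. Compressing $A$ along $E$ gives a disk in $V$ whose boundary $d\subset Q$ encircles $\alpha_1\cup\delta\cup\beta_1$. Thus $d$ is a nonseparating meridian of $V$.

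### An adapted cut system

A *frame* in $Q$ consists of four disjoint arcs, joining the boundary circles and oriented as below. The horizontal arcs miss $\ell$, and each vertical arc crosses $\ell$ once.

```
            α₁ <────── n ─────── β₁
            ^                    │
            │         P₁         │
  j (in X)  │ · · · · ℓ · · · · ·│  k (in Y)
            │         P₂         │
            │                    v
            α₂ ─────── n ──────> β₂
```

Call a pair $(X,Y)$ of disjoint oriented curves bounding disks in $W$ *adapted* if, for some frame, its arcs in $Q$ are:

- $n\ge0$ parallel copies of each horizontal arc, each copy belonging to either $X$ or $Y$;
- $j\ge1$ copies of the left arc, all belonging to $X$;
- $k\ge1$ copies of the right arc, all belonging to $Y$.

All copies must be oriented as in the frame. We call them *strands*.

An adapted pair is a cut system of $W$. Indeed, for suitable orientations of $\alpha$ and $\beta$, both $X$ and $Y$ have positive intersection number with $\alpha\cup\beta$. Their intersection numbers with $\ell$ are nonzero and of opposite signs. So they are independent in homology.

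If $n>0$, the strands cut $Q$ into thin rectangles and two *faces*. Each face has two horizontal and two vertical strands as sides. Use $+$ for the left-hand side of an oriented curve. One face lies on the $+$ side of its horizontal strands and the $-$ side of its vertical strands. For the other face the signs are reversed.

**Lemma 4.** *There is an adapted pair such that either $n=0$, or each face has one horizontal side in $X$ and the other in $Y$.*

*Proof.* The component of $Q\setminus R$ containing $\ell$ is an annulus. Each of its boundary circles contains an arc of $R^+$. Join these two arcs by a spanning arc $\tau$ crossing $\ell$ once. Then $\tau$ is an $R$-return whose closure meets the longitude $\ell$ once. After Dehn twisting $\tau$ about $\ell$, we may assume that it is meridional.

Surgery along $\tau$ splits $R$ into two meridians of $N$. It replaces one top and one bottom strand by a left and a right strand, and these lie on different curves. This gives an adapted pair with $n=r-1$ and $j=k=1$.

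Now choose an adapted pair with $n$ minimal. Suppose that $n>0$ and that both horizontal sides of some face belong to $Y$. Surger $Y$ along a vertical arc in that face. Again a top and a bottom strand are replaced by a left and a right strand lying on different curves.

Let $Y'$ be the curve containing the new right strand. It contains no left strand. It bounds a disk in $W$, because it can be pushed off $X\cup Y$. So $(X,Y')$ is adapted and has smaller $n$, a contradiction. If both horizontal sides belong to $X$, do the same and keep the curve containing the new left strand. ∎

Fix such a pair. Its frame presents $Q$ as a square pillowcase with the corners removed, and we isotope $d$ to a straight closed curve there. Say $d$ meets each horizontal arc $h$ times and each vertical arc $v$ times. Since $d$ separates the top holes from the bottom holes, $h$ is even and $v$ is odd. Moreover $h\ge2$, since otherwise $d$ would be parallel to $\ell$ and $K$ would be trivial.

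**Lemma 5.** *We have $n=0$ and $v=1$.*

*Proof.* Let $\Gamma$ be the Whitehead graph of $d$ with respect to $(X,Y)$. We first note:

> (3) if $\Gamma$ has no loops and contains a cycle through all four vertices, then no strand meets $d$ more than once.

Indeed, $d$ separates $Q$, so such a strand would contain a $d$-return disjoint from $\alpha$. By Lemma 2 this return is meridional. Then $\alpha$ misses a meridian of the solid torus $V_d$, so it is null-homotopic in $V$. This contradicts the incompressibility of $A$.

Suppose $n>0$. By Lemma 4, the four sides of each face lie on the four different circles $X^\pm,Y^\pm$. An arc crossing a thin rectangle joins a $+$ circle to a $-$ circle. So $\Gamma$ has no loops.

In each face, $d$ consists of $\min(h,v)\ge1$ segments across each of two opposite corners, and $|h-v|\geq1$ segments joining opposite sides. The latter join the horizontal sides in both faces, or the vertical sides in both faces. They therefore give an edge $X^+Y^+$ in one face and an edge $X^-Y^-$ in the other.

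The corner segments of one face give two edges with no common vertex, each joining a $+$ circle to a $-$ circle. These four edges form a cycle through all four vertices. But a horizontal strand meets $d$ in $h\ge2$ points, contrary to (3). Hence $n=0$.

The strands now cut $Q$ into thin rectangles and an annulus $B$. One boundary circle of $B$ contains an arc of $X^+$ and an arc of $X^-$. The other contains an arc of $Y^+$ and an arc of $Y^-$. The curve $d$ crosses $B$ in $2v$ spanning arcs, with $v$ ends on each of these four boundary arcs. Again $\Gamma$ has no loops. For some $a$, the edges
$$X^+Y^+,\qquad X^-Y^-,\qquad X^+Y^-,\qquad X^-Y^+$$
occur $a,\ a,\ v-a,\ v-a$ times respectively.

If $0<a<v$, these edges give a cycle through all four vertices, and a vertical strand meets $d$ in $v\ge 2$ points. This contradicts (3). So $a=0$ or $a=v$, and the spanning arcs form two bands of $v$ parallel arcs. Continued across the vertical strands, these bands close up to an annulus in which $d$ consists of $v$ parallel curves. As $d$ is connected, $v=1$. ∎

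## 5. Proof of the Theorem

In the basis $x,y$ of $\pi_1W$ dual to $X,Y$, the curve $\ell$ represents $x^jy^{-k}$, up to conjugacy and inversion. Since $\ell$ is a longitude of $N$ missing $R$, we have
$$\langle x,y\mid x^jy^{-k}\rangle\cong\mathbb Z.$$
This group surjects onto $\mathbb Z/j*\mathbb Z/k$, so $j=1$ or $k=1$. Exchanging the roles of $(X,\alpha)$ and $(Y,\beta)$ if necessary, assume $j=1$. Lemma 5 then gives
$$|X\cap d|=1,\qquad |X\cap\ell|=1,\qquad X\cap\beta=\varnothing .$$

**(a)** The exterior of the solid torus $W_X$ is $V$ with a 2-handle attached along $X$. Since $|X\cap d|=1$, this exterior is a solid torus. So $W_X$ is unknotted.

Since $|X\cap\ell|=1$, a neighbourhood in $W$ of $\ell$ and the disk bounded by $X$ is a solid torus with core parallel to $\ell$. The handlebody $W$ is the boundary sum of this solid torus and a copy of $W_X$. As $\ell$ is isotopic in $W$ to $K$, it follows that $W$ is a regular neighbourhood of $K$ with an unknotted loop attached. Two tunnels for $K$ with the same neighbourhood $W$ are spines of the same compression body, so they differ by slides and isotopies. This proves (a).

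**(b)** The curve $\beta$ lies on the unknotted torus $\partial W_X$. It is essential there, since it crosses $Y$ exactly $k$ times, always in the same direction. The annulus $A$ is transverse to this torus along $\beta$. Hence $A$ is isotopic in $S^3$ to a neighbourhood of $\beta$ in the torus.

Let $F_0$ be the union of $A$ and a band in $\Sigma$ along $\delta$. This band and a square neighbourhood in $A$ of the spanning arc $E\cap A$ together form the annulus $\partial E\times I$, which is unknotted and untwisted. So $F_0$ is the plumbing of $A$ with an unknotted, untwisted annulus.

Let $t$ be the core of the annulus $B$ from Lemma 5. It misses $X\cup Y$, so it bounds a disk $\Delta\subset W$, and $\Delta$ misses $A$. Since $v=1$, the curve $\ell$ is obtained from $d$ by $m=\pm h/2\neq 0$ Dehn twists about $t$. The Seifert surface $A\cup P_1$ is therefore isotopic to the union of $A$ and a band along the image of $\delta$ under these twists.

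The arc $\delta$ crosses $t$ once. So the new band differs from the old one only by spiralling $m$ times around the solid cylinder $\Delta\times I$. Straightening it inside the cylinder gives the old band with $m$ full twists. This proves (b).

**(c)** If $\beta$ is unknotted, $K$ bounds a plumbing of two unknotted annuli. This is the standard picture of a genus one 2-bridge knot.

Suppose $\beta$ is knotted. A neighbourhood $U$ of $A\cup E$ is a solid torus with core $\beta$, and we may take it to contain the plumbed surface. That surface has minimal genus, so it is incompressible. A meridian disk of $U$ missing $K$ could therefore be surgered off the surface, which is impossible because the surface contains $\beta$.

Thus $\partial U$ is incompressible in the exterior of $K$. It is not boundary-parallel, because $K$ is null-homologous in $U$. So $K$ is a satellite of $\beta$. ∎

## References

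[Be] J. Berge, *Distinguished waves and slopes in genus two*, arXiv:2011.11697.

[EM] M. Eudave-Muñoz, *On nonsimple 3-manifolds and 2-handle addition*, Topology Appl. 55 (1994), 131–152.

[EU] M. Eudave-Muñoz and Y. Uchida, *Non-simple links with tunnel number one*, Proc. Amer. Math. Soc. 124 (1996), 1567–1575.

[GST] H. Goda, M. Scharlemann and A. Thompson, *Levelling an unknotting tunnel*, Geom. Topol. 4 (2000), 243–275.

[GT] H. Goda and M. Teragaito, *Tunnel number one genus one non-simple knots*, Tokyo J. Math. 22 (1999), 99–103.

[HOT] T. Homma, M. Ochiai and M. Takahashi, *An algorithm for recognizing $S^3$ in 3-manifolds with Heegaard splittings of genus two*, Osaka J. Math. 17 (1980), 625–648.

[Ma] H. Matsuda, *Genus one knots which admit (1,1)-decompositions*, Proc. Amer. Math. Soc. 130 (2002), 2155–2163.

[MS] K. Morimoto and M. Sakuma, *On unknotting tunnels for knots*, Math. Ann. 289 (1991), 143–167.

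[MZ] J. Meier and A. Zupan, *Genus-two trisections are standard*, Geom. Topol. 21 (2017), 1583–1630.

[Sc] M. Scharlemann, *There are no unexpected tunnel number one knots of genus one*, Trans. Amer. Math. Soc. 356 (2004), 1385–1442; arXiv:math/0106017.

[ST1] M. Scharlemann and A. Thompson, *Unknotting tunnels and Seifert surfaces*, Proc. London Math. Soc. (3) 87 (2003), 523–544.

[ST2] M. Scharlemann and A. Thompson, *Thinning genus two Heegaard spines in $S^3$*, J. Knot Theory Ramifications 12 (2003), 683–708.

[Ta] S. A. Taylor, *Band taut sutured manifolds*, arXiv:1109.5220.

[Wa] F. Waldhausen, *Heegaard-Zerlegungen der 3-Sphäre*, Topology 7 (1968), 195–203.
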